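\documentclass[12pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{THEO}{Theorem}[section]
\newtheorem{PROP}[THEO]{Proposition}
\newtheorem{CORO}[THEO]{Corollary}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{CLAI}[THEO]{Claim}
\newtheorem{PROB}[THEO]{Problem}
\theoremstyle{definition}
\newtheorem{EXAM}[THEO]{Example}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\bb}{\mathfrak b}
\newcommand{\spl}{\mathfrak s}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ult}{ult}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\rk}{rk}

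\title[WRN compacta without convergent sequences]{Weakly Radon--Nikod\'ym compacta without convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06E15, 54D30, 03E17; Secondary 28A60, 46B22, 46B50}
\keywords{Boolean algebra, independent sequence, weakly Radon--Nikod\'ym compact, Efimov space, $T$-algebra}

\begin{document}

\begin{abstract}
Haydon asked whether every infinite weakly Radon--Nikod\'ym (WRN) compact space contains a nontrivial convergent sequence. We show that the answer is negative if $\bb=\spl=\w_1$, and also if $\bb=\cc$. In ZFC the answer is positive for spaces whose independence rank is countable, and this bound is optimal under CH.

We also prove in ZFC that every Radon measure on a WRN compactum is countably determined. In particular its support is separable, which answers a question of Rodr\'{\i}guez.
\end{abstract}
\maketitle

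\section{Introduction}

Following Glasner and Megrelishvili \cite{GM}, we call a compact space \emph{weakly Radon--Nikod\'ym} (WRN) if it is homeomorphic to a weak$^*$ compact subset of $X^*$, where $X$ is a Banach space with no copy of $\ell_1$. Haydon \cite{Ha} showed that such a space need not be sequentially compact, and asked whether, if infinite, it must contain a nontrivial convergent sequence. WRN compacta contain no copy of $\beta\w$, so a counterexample has to be an \emph{Efimov space}: an infinite compactum containing neither $\w+1$ nor $\beta\w$. Efimov spaces are known under various additional axioms, see Fedorchuk \cite{Fe} and Dow and Shelah \cite{DS}. Their existence in ZFC is an open problem, cf.\ \cite{KKS}.

Avil\'es, Mart\'{\i}nez-Cervantes and Plebanek \cite{AMP} studied the zero-dimensional case in terms of Boolean algebras. They found a minimally generated algebra that is not WRN \cite[Theorem 5.5]{AMP}, so the minimal extensions commonly used to build Efimov spaces do not by themselves give WRN spaces. They also answered Haydon's question positively for algebras generated by countably many families, each with a finite bound on the length of its independent sequences \cite[Theorem 9.4]{AMP}.

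\bigskip

Our main result is that Haydon's question has, consistently, a negative answer. An algebra is \emph{strongly WRN} (SWRN) if some generating family contains no infinite independent sequence. The Stone space of such an algebra is WRN \cite[Proposition 3.2]{AMP}.

\begin{THEO}\label{main}
Assume that $\bb=\spl=\w_1$ or that $\bb=\cc$. Then there is an infinite SWRN algebra whose Stone space contains no nontrivial convergent sequence.
\end{THEO}

This covers CH, Martin's axiom, $\mathfrak d=\w_1$ and $\operatorname{non}(\mathcal M)=\w_1$. If $\cc\le\w_2$, the only case left out is $\bb<\spl$. We do not obtain a ZFC example; one would solve Efimov's problem.

The two hypotheses are handled differently. In section \ref{ta} we show that all $T$-algebras, which form a subclass of the minimally generated algebras, are SWRN. The case $\bb=\cc$ then follows from the theorem of Dow and Shelah. The case $\bb=\spl=\w_1$ needs a new construction, which occupies section \ref{ex}.

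In section \ref{ncs} we determine how far the positive answer extends. The finite bounds of \cite{AMP} can be replaced by arbitrary countable ordinal ranks, and zero-dimensionality is not needed (Theorem \ref{ncs:2}). Under CH there is a counterexample of rank exactly $\w_1$.

Finally, we settle in ZFC the other three problems stated in \cite{AMP}. Rodr\'{\i}guez asked whether every Radon measure on a WRN compactum has separable support, having proved this in the convex case \cite[Problem 8.4 and Theorem B.2]{AMP}. We show more: every such measure is countably determined (Theorem \ref{me:2}). Problems 8.3 and 7.4 of \cite{AMP} have negative answers, see Example \ref{me:3} and Theorem \ref{her}.

\section{Preliminaries}\label{pr}

We identify a Boolean algebra $\fA$ with the algebra of clopen subsets of its Stone space $\ult(\fA)$, and write $\la\cG\ra$ for the algebra generated by $\cG$. A set $g$ \emph{splits} a subset $U$ of a compact space if $U\cap g$ and $U\sm g$ are both nonempty. Independent sequences will be excluded by the following test.

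\begin{LEMM}\label{pr:1}
Let $\cG$ be a family of clopen subsets of a compact space. Suppose that every closed set $F$ with at least two points has nonempty relatively open subsets $U_0,U_1$ such that no $g\in\cG$ splits both. Then $\cG$ contains no infinite independent sequence.
\end{LEMM}

\begin{proof}
Suppose that $(g_k)_k$ is independent. By compactness there is a minimal closed set $F$ on which it is independent. Let $U\sub F$ be nonempty and relatively open. The sequence is not independent on $F\sm U$, so for some $k$ an atom of $\la g_0,\dots,g_k\ra$ has its trace on $F$ inside $U$. Then $g_l$ splits $U$ for all $l>k$. Taking $U=U_0$ and $U=U_1$ gives a contradiction.
\end{proof}

Let $K$ be compact, $W\sub C(K)$ and $p<q$. The \emph{cells} of a finite sequence $(f_1,\dots,f_k)$ in $W$ are the $2^k$ open sets $\bigcap_i V_i$, where each $V_i$ is $\{f_i<p\}$ or $\{f_i>q\}$. The sequence is \emph{$(p,q)$-independent} if all its cells are nonempty. An infinite sequence is $(p,q)$-independent if its initial segments are. Comparing points in opposite cells gives Rosenthal's inequality
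\begin{equation}\label{l1}
\Big\|\sum_i a_if_i\Big\|\ge\frac{q-p}{2}\sum_i|a_i| .
\end{equation}
Hence if $K\sub X^*$ and $X$ does not contain $\ell_1$, then the unit ball of $X$, viewed in $C(K)$, separates points and contains no infinite $(p,q)$-independent sequence.

The finite $(p,q)$-independent sequences from $W$ form a tree, with the rank function $\rk(s)=\sup_f(\rk(s^\frown f)+1)$. The \emph{independence rank} $o(W,p,q)$ is $\rk(\emptyset)$, or $\infty$ if the tree has an infinite branch. For a family $\cG$ of clopen sets, $o(\cG)$ is the rank of the tree of its finite independent sequences.

\begin{LEMM}[Rosenthal \cite{Ro}]\label{pr:2}
Every sequence of pairs $(A_k,B_k)$ of disjoint subsets of a set has a subsequence with one of the following properties:
\begin{enumerate}[(i)]
\item no point belongs to infinitely many $A_k$ and to infinitely many $B_k$;
\item $\bigcap_{k\in E}A_k\cap\bigcap_{k\in E'}B_k\ne\emptyset$ for all disjoint finite sets $E,E'$.
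\end{enumerate}
\end{LEMM}

Recall that $\bb$ is the least size of an unbounded family in $(\w^\w,\le^*)$. The cardinal $\spl$ is the least size of a \emph{splitting family}, that is, a family of subsets of $\w$ such that every infinite $N\sub\w$ is divided into two infinite parts by one of them. See \cite{Bl}.

\section{$T$-algebras}\label{ta}

The following notion is due to Koszmider \cite{Ko}; see also \cite{DP}. Let $T$ be a set of $0$--$1$ sequences of successor length. Assume that $T$ is closed under restriction to successor ordinals and under the operation $t\mapsto t^*$ that changes the last digit. A \emph{$T$-algebra} is generated by a family $\{a_t:t\in T\}$ with these properties: $a_{t^*}=a_t^c$; the set $\{a_s:s\subsetneq t\}$ generates an ultrafilter on $\fA_t=\la a_s:s\subsetneq t\ra$; and this is the only ultrafilter on $\fA_t$ with two extensions to $\la\fA_t\cup\{a_t\}\ra$. We use only the following consequence:
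\begin{equation}\label{T}
a_{t^*}=a_t^c,\qquad a_t\sm a_s\in\fA_t\quad\text{whenever } s\subsetneq t .
\end{equation}
For $r\in T$ let $C_r=\bigcap_{s\sub r}a_s$, a closed subset of the Stone space.

\begin{LEMM}\label{ta:1}
Assume \eqref{T}. If $a_t$ splits $C_r$ then $r\subsetneq t$.
\end{LEMM}

\begin{proof}
If $t\sub r$ then $C_r\sub a_t$. If $t$ and $r$ are incomparable, there is $s\sub t$ with $s^*\sub r$. Then $C_r$ misses $a_s$ and is contained in $a_q$ for all $q\subsetneq s$. By \eqref{T} and induction on $q$, no $a_q$ with $s\sub q\sub t$ splits $C_r$.
\end{proof}

\begin{THEO}\label{ta:2}
If $\cG=\{a_t:t\in T\}$ satisfies \eqref{T}, then $\cG$ contains no infinite independent sequence. In particular, every $T$-algebra is SWRN. If all elements of $T$ have countable length then $o(\cG)\le\w_1$.
\end{THEO}

\begin{proof}
Let $F\sub\ult(\la\cG\ra)$ be closed with at least two points, and take $t$ of minimal length such that $a_t$ splits $F$. Then $F\sub a_s$ for all $s\subsetneq t$. Indeed, otherwise the shortest exception $s$ gives $F\sub C_{s^*}$, contrary to Lemma \ref{ta:1}. Thus $F\cap a_t\sub C_t$ and $F\sm a_t\sub C_{t^*}$. By Lemma \ref{ta:1} no generator splits both sets, so Lemma \ref{pr:1} applies.

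For the last assertion we check that each one-term independent sequence $(a_r)$ has countable rank. Let $\fB=\la a_s:s\sub r\ra$. The nonempty sets among $C_r$ and $C_{s^*}$, $s\sub r$, are the fibres of the map onto $\ult(\fB)$. So $\fB$ and $\ult(\fB)$ are countable, and the tree of finite independent sequences in $\fB$ is well founded, with countable rank.

Each $g\in\cG$ splits at most one fibre, hence $g\cap a_r\in\fB$ or $g\sm a_r\in\fB$. An independent sequence $(a_r,g_1,\dots,g_k)$ therefore gives two independent sequences in $\fB$. The first consists of those $g_i\cap a_r$ that lie in $\fB$, and the second of the sets $g_i\sm a_r$ for the remaining $i$. Adding a term $g_{k+1}$ extends one of them, so it decreases the natural sum of their ranks. Hence $\rk((a_r))<\w_1$.
\end{proof}

Since the class of WRN algebras is hereditary, the minimally generated algebra of \cite[Theorem 5.5]{AMP} does not embed into any $T$-algebra. That some minimally generated algebras are not $T$-algebras was shown in \cite{DP}.

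Dow and Shelah \cite{DS} proved that if $\bb=\cc$ then there is an infinite $T$-algebra whose Stone space has no nontrivial convergent sequence. Together with Theorem \ref{ta:2}, this proves Theorem \ref{main} for $\bb=\cc$.

\section{Example of a WRN compactum without convergent sequences}\label{ex}

In this section we assume $\bb=\spl=\w_1$ and prove the other half of Theorem \ref{main}. As in Fedorchuk's construction \cite{Fe}, convergent sequences are destroyed by a splitting family. The difficulty is to do so without creating an independent sequence of generators. We arrange the generators in chains, and regulate the chains by a device resembling a priority argument.

Fix the following objects.
\begin{itemize}
\item An unbounded $\le^*$-increasing sequence $(f_\tau)_{\tau<\w_1}$ of increasing functions in $\w^\w$. For every $h\in\w^\w$ and every infinite $N\sub\w$, all sufficiently large $\tau$ satisfy $f_\tau(n)>h(n)$ for infinitely many $n\in N$.
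\item A splitting family $(S_\iota)_{\iota<\w_1}$, with each member listed $\w_1$ times. Put $S^1_\iota=S_\iota$ and $S^0_\iota=\w\sm S_\iota$.
\item A list $(\sigma_\iota,\delta_\iota)_{\iota<\w_1}$ of all pairs of countable ordinals, each listed $\w_1$ times.
\item Injections $e_\sigma:\sigma\to\w$ for $\sigma<\w_1$.
\end{itemize}

\subsection*{The points}
We consider sequences $v$ of length $|v|\le\w_1$ with values in $(\w_1\times2)\cup\{\infty\}$. Let $\bar v(\tau)$ be the first coordinate of $v(\tau)$, or $\infty$ if $v(\tau)=\infty$. We regard $\infty$ as larger than all ordinals. For $v$ of countable length put
\[L(v)=\{\xi\le|v|:\ \bar v(\tau)>\xi\text{ whenever }\xi\le\tau<|v|\},\qquad L^-(v)=L(v)\sm\{|v|\}.\]
One may think of $L(v)$ as a stack. At time $\xi$ the index $\xi$ is put on top, and the value $(\xi,\eps)$ removes $\xi$ together with everything above it. Clearly
\begin{equation}\label{stack}
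\xi\in L(v)\quad\text{implies}\quad L(v|\xi)=L(v)\cap[0,\xi].
\end{equation}

Call $y$ a \emph{guard} if the order type of $L^-(y)$ is even (zero and limit ordinals are even), and a \emph{splitter} otherwise. For a splitter $y$ put $y^-=y|\max L^-(y)$. By \eqref{stack}, $y^-$ is a guard. For either kind of $y$, let $\iota(y)$ be the order type of $\{\zeta<|y|:L^-(y|\zeta)=L^-(y)\}$.

A sequence $v$ is a \emph{history} if, whenever $v(\tau)=(\xi,\eps)$, we have $\xi\in L(v|\tau)$, and $\eps=0$ in case $v|\xi$ is a guard. Let $K$ be the set of histories of length $\w_1$; it is infinite. For a history $v$ put $[v]=\{x\in K:v\sub x\}$.

\subsection*{The generators}
For each history $y$ of countable length $\xi$ and each $\tau\in[\xi,\w_1)$ we define sets $g(y,\tau,\eps)\sub K$. For a splitter, $\eps\in\{0,1\}$. For a guard, $\eps=0$ and we also write $g(y,\tau)$. The definition is by recursion on the pair $(\tau,\xi)$, ordered lexicographically, and ``earlier'' refers to this order.

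For $x\in[y]$ we declare, for guards and splitters respectively,
\begin{align}
x\in g(y,\tau)&\iff \bar x(\rho)\le\xi\text{ for some }\rho\in[\xi,\tau],\label{fg}\\
x\in g(y,\tau,\eps)&\iff x\in g(y^-,\tau)\text{ or }x(\rho)=(\xi,\eps)\text{ for some }\rho\le\tau.\label{fs}
\end{align}
So on $[y]$ these sets increase with $\tau$, and membership depends only on $x|(\tau+1)$. These formulas also give the following.
\begin{itemize}
\item[(S)] If $x,x'\in K$ first differ at $\theta$, then they are separated by some $g(x|\zeta,\theta,\eps)$ with $\zeta\le\theta$.
\end{itemize}
Indeed, by symmetry we may assume that $x(\theta)=(\zeta,\eps)$ and $\bar x'(\theta)\ge\zeta$. As $\zeta\in L(x|\theta)$, the set $g(x|\zeta,\theta,\eps)$ contains $x$ and not $x'$.

Let $v$ be a history of countable length. None of the countably many sets $g(v|\zeta,\rho,\eps)$ with $\zeta\le\rho<|v|$ splits $[v]$. From each of them and its complement choose the one that misses $[v]$. By (S) the chosen sets cover $K\sm[v]$. Enumerate them and disjointify, obtaining a partition of $K\sm[v]$ into sets $c(v,n)$, $n\in\w$, some possibly empty. Write
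\[\vf_v(x)=n\ \text{ if }x\in c(v,n),\qquad c(v,{<}n)=\bigcup_{m<n}c(v,m).\]
A set is \emph{$v$-small} if it is contained in some $c(v,{<}n)$. If $w\sub v$ then every $w$-small set is $v$-small.

It remains to define the generators outside $[y]$. If $y$ is a splitter, put
\begin{equation}\label{os}
\begin{split}
g(y,\tau,\eps)\sm[y]={}&\big(g(y^-,\tau)\sm[y]\big)\\
&\cup\big\{x\notin[y^-]:\ \vf_{y^-}(x)\in S^\eps_{\iota(y)},\ \ \vf_{y^-}(x)\le f_\tau(\vf_y(x))\big\}.
\end{split}
\end{equation}
If $y$ is a guard, let $(\sigma,\delta)=(\sigma_{\iota(y)},\delta_{\iota(y)})$. For $\zeta\in L^-(y)$ put
\[b^y_\zeta=c\big(y|\sigma,{<}f_\delta(e_\sigma(\zeta))\big)\ \text{ if }\zeta<\sigma\le\xi,\qquad b^y_\zeta=\emptyset\ \text{ otherwise}.\]
Let $(D_k)_{k\in\w}$ list the empty set and all the sets
\[g(y|\zeta,\rho,\eps)\sm b^y_\zeta\quad(\zeta\in L^-(y),\ \zeta\le\rho\le\tau),\qquad g(y,\rho)\quad(\xi\le\rho<\tau),\]
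and put
\begin{equation}\label{og}
g(y,\tau)\sm[y]=\bigcup_k\Big(D_k\sm\big([y]\cup c(y,{<}k)\big)\Big).
\end{equation}

Let $\cG$ be the family of all the sets $g(y,\tau,\eps)$, and let $\fA=\la\cG\ra$.

\begin{CLAI}\label{ex:1}
Let $\xi=|y|\le\tau$.
\begin{enumerate}[(a)]
\item For every $m$, the sets $c(y,m)$ and $g(y,\tau,\eps)\cap c(y,m)$ belong to the algebra generated by the earlier sets of the form $g(y|\zeta,\rho,\eps')$.
\item If $\xi\le\rho\le\tau$ then $g(y,\rho,\eps)\sm g(y,\tau,\eps)$ is $y$-small.
\item If $y$ is a guard, $\zeta\in L(y)$ and $\zeta\le\rho\le\tau$, then $g(y|\zeta,\rho,\eps)\sm g(y,\tau)$ is $y$-small.
\item If $y$ is a splitter then $g(y,\tau,0)\cap g(y,\tau,1)=g(y^-,\tau)$.
\end{enumerate}
\end{CLAI}

\begin{proof}
For (a), only finitely many terms of \eqref{og} meet $c(y,m)$. Likewise, the second set in \eqref{os} meets $c(y,m)$ in a finite union of sets $c(y^-,n)\cap c(y,m)$.

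The differences in (b) and (c) miss $[y]$, by \eqref{fg} and \eqref{fs}. Here we use that $\bar y(\rho')>\zeta$ whenever $\zeta\in L(y)$ and $\zeta\le\rho'<\xi$. For guards, smallness now follows from \eqref{og}, since $b^y_\zeta$ is $y$-small. For splitters it follows from the case of $y^-$ and from $f_\rho\le^*f_\tau$.

Part (d) holds because $S^0_\iota\cap S^1_\iota=\emptyset$ and no history takes both values $(\xi,0)$ and $(\xi,1)$.
\end{proof}

\begin{CLAI}\label{ex:2}
Every ultrafilter on $\fA$ is determined by a unique point of $K$. Thus we may identify $K$ with $\ult(\fA)$.
\end{CLAI}

\begin{proof}
Uniqueness follows from (S). Given an ultrafilter $p$, define $x\in K$ by recursion. Let $x(\tau)$ be the lexicographically least $(\xi,\eps)$ with $\xi\in L(x|\tau)$ and $g(x|\xi,\tau,\eps)\in p$, or $\infty$ if there is none. We show by induction that $g(y,\tau,\eps)\in p$ if and only if $x\in g(y,\tau,\eps)$. Let $\xi=|y|$.

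If $y\not\sub x$, then $x$ lies in some $c(y,m)$, and we apply Claim \ref{ex:1}(a) and the inductive hypothesis. So assume that $y\sub x$. By the inductive hypothesis, $p$ contains no $y$-small set.

Suppose that $\bar x(\rho)>\xi$ for all $\rho\in[\xi,\tau]$. Then $x\notin g(y,\tau,\eps)$. Also $\xi\in L(x|\tau)$, so $g(y,\tau,\eps)\notin p$ by the choice of $x(\tau)$.

Otherwise take the least $\rho\in[\xi,\tau]$ with $\bar x(\rho)\le\xi$, and write $x(\rho)=(\zeta,\eps_0)$. Then $g(y|\zeta,\rho,\eps_0)\in p$, and $\zeta\in L(y)$ by \eqref{stack}. If $y$ is a guard, then $x\in g(y,\tau)$, and $g(y,\tau)\in p$ by Claim \ref{ex:1}(c).

Now let $y$ be a splitter. By induction, $x$ and $p$ agree on $g(y^-,\tau)$. If this set contains $x$, then both sets $g(y,\tau,\eps)$ contain $x$ and belong to $p$. If it does not, then $\zeta=\xi$. So $g(y,\tau,\eps_0)$ contains $x$, and it belongs to $p$ by Claim \ref{ex:1}(b). By Claim \ref{ex:1}(d), the set $g(y,\tau,1-\eps_0)$ does neither.
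\end{proof}

\begin{CLAI}\label{ex:3}
The family $\cG$ contains no infinite independent sequence.
\end{CLAI}

\begin{proof}
We verify the hypothesis of Lemma \ref{pr:1}. Let $F$ be closed with at least two points. Let $\theta$ be the first coordinate at which points of $F$ differ, so that $F\sub[u]$ for some $u$ of length $\theta$. An \emph{event} of $x\in[u]$ is a pair $(\tau,x(\tau))$ with $\tau\ge\theta$ and $\bar x(\tau)\le\theta$. We call $\tau$ its time and $\bar x(\tau)$ its index. By the definition of a history, later events of $x$ have strictly smaller indices.

\medskip
\noindent{\sc Step 1.} \emph{If $x,x'\in[u]$ have the same events and $y$ does not extend $x|(\theta+1)$, then $g(y,\tau,\eps)$ does not separate $x$ from $x'$.}

We use induction. If $y\sub x$ then $y\sub u$, and the assertion follows from \eqref{fg} and \eqref{fs}. Otherwise $x\in c(y,m)$ for some $m$. No restriction of $y$ extends $x|(\theta+1)$, so Claim \ref{ex:1}(a) and the inductive hypothesis apply.

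\medskip
\noindent{\sc Step 2.} \emph{For $\gamma\le\w_1$, every nonempty closed $H\sub[u]$ has a nonempty relatively clopen subset whose points have the same events at times below $\gamma$.}

We use induction on $\gamma$. We may assume that some point of $H$ has an event before time $\gamma$. Among all such events choose one with the least index $\zeta$ and, subject to this, the least time $\tau$. Let its value be $(\zeta,\eps)$. Then $\zeta\in L(u)$. By minimality, \eqref{fg} and \eqref{fs},
\[H'=\{x\in H:x(\tau)=(\zeta,\eps)\}=H\cap g(u|\zeta,\tau,\eps).\]
This set is nonempty and clopen in $H$. Its points have no events at times in $(\tau,\gamma)$, because these would have index below $\zeta$. Apply the inductive hypothesis to $H'$ and $\tau$.

\medskip
By (S), some $g(u|\zeta,\theta,\eps)$ splits $F$ into relatively clopen sets $F_0,F_1$. No value of $x(\theta)$ occurs in both. By Step 2, $F_i$ has a nonempty relatively open subset $U_i$ whose points have the same events. Pick $x_i\in U_i$. A history $y$ extends at most one of $x_0|(\theta+1)$ and $x_1|(\theta+1)$. By Step 1, $g(y,\tau,\eps)$ splits at most one of $U_0,U_1$.
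\end{proof}

\begin{CLAI}\label{ex:4}
The space $K$ contains no nontrivial convergent sequence.
\end{CLAI}

\begin{proof}
Suppose that a countably infinite set $Z\sub K\sm\{x\}$ converges to $x$. Fix $\alpha<\w_1$ with $Z\cap[x|\alpha]=\emptyset$. A clopen set missing $x$ meets $Z$ in a finite set. In particular, $\vf_w$ is finite-to-one on $Z\sm[w]$ for every $w\sub x$ of countable length. Consider the indices that stay on the stack forever:
\[P=\{\xi<\w_1:\ \bar x(\tau)>\xi\text{ for all }\tau\ge\xi\}.\]
For $\xi\in P$ we have $L(x|\xi)=P\cap[0,\xi]$, and $x$ belongs to none of the sets $g(x|\xi,\tau,\eps)$.

\medskip
\noindent{\sc Step 1.} \emph{If $\xi\in P$ and $y=x|\xi$ is a splitter, then $Z\sm[y^-]$ is finite.}

Suppose not. Since $\vf_y$ is finite-to-one on $Z\sm[y^-]$, there is $h\in\w^\w$ with $\vf_{y^-}\le h\circ\vf_y$ on this set. So there is $\tau\ge\xi$ such that $\vf_{y^-}(z)\le f_\tau(\vf_y(z))$ for infinitely many $z\in Z\sm[y^-]$. By \eqref{os} these points lie in $g(y,\tau,0)\cup g(y,\tau,1)$, a clopen set missing $x$. This is a contradiction.

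\medskip
It follows that $P$ is countable, for otherwise Step 1 would apply to some $y$ with $|y^-|\ge\alpha$. Put $\Xi=\{\xi<\w_1:L^-(x|\xi)=P\}$.

\medskip
\noindent{\sc Step 2.} \emph{The set $\Xi$ is uncountable, and for each $\xi\in\Xi$ there is $\tau\ge\xi$ with $\bar x(\tau)=\xi$.}

Let $\gamma<\w_1$ be above all elements of $P$. Choose $\gamma'\ge\gamma$ so large that $L(x|\gamma')\cap\gamma=P$. By \eqref{stack}, $\min(L(x|\gamma')\sm P)$ is an element of $\Xi\sm\gamma$. If $\xi\in\Xi$ then $\xi\notin P$, so there is a least $\tau\ge\xi$ with $\bar x(\tau)\le\xi$. By \eqref{stack}, $\bar x(\tau)\in P\cup\{\xi\}$, and the definition of $P$ gives $\bar x(\tau)=\xi$.

\medskip
For $\xi\in\Xi$, the ordinal $\iota(x|\xi)$ is the order type of $\Xi\cap\xi$. So it runs through all of $\w_1$. The histories $x|\xi$, $\xi\in\Xi$, are all splitters or all guards, according to the parity of the order type of $P$.

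\medskip
\noindent{\sc Case 1.} \emph{They are splitters.}

Put $v=x|\max P$. Let $\xi\in\Xi\sm\alpha$ and $y=x|\xi$, so that $y^-=v$. By Step 2, $x\in g(y,\tau,\eps)\sm g(v,\tau)$ for some $\tau$ and $\eps$. Almost all $z\in Z$ lie in this set, and none lies in $[y]$. By \eqref{os}, almost all $z\in Z$ satisfy $z\notin[v]$ and $\vf_v(z)\in S^\eps_{\iota(y)}$. Thus $\vf_v[Z\sm[v]]$ is infinite, and for every sufficiently large $\iota$ it is almost contained in $S^0_\iota$ or in $S^1_\iota$. This contradicts the choice of the sets $S_\iota$.

\medskip
\noindent{\sc Case 2.} \emph{They are guards.}

For $\zeta\in P$ put $V_\zeta=\bigcup_{\rho,\eps}g(x|\zeta,\rho,\eps)$. We first check that $Z\cap V_\zeta$ is finite. On $[x|\zeta]$ the sets $g(x|\zeta,\rho,\eps)$ increase with $\rho$. So the countable set $Z\cap V_\zeta\cap[x|\zeta]$ is covered by those with a single value of $\rho$, and is therefore finite. If $x|\zeta$ is a guard then, by parity, the next element of $P$ exists and gives a splitter. By Step 1, $Z\sm[x|\zeta]$ is finite, and we are done. If $y=x|\zeta$ is a splitter, then $Z\sm[y^-]$ is finite by Step 1, and \eqref{os} shows that $V_\zeta\cap([y^-]\sm[y])\sub V_{|y^-|}$. So this case reduces to the previous one.

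Take a countable $\sigma\ge\alpha$ with $P\sub\sigma$, and put $w=x|\sigma$. Choose distinct points $z_l\in Z$, $l\in\w$, so that $z_l\notin V_\zeta$ whenever $\zeta\in P$ and $e_\sigma(\zeta)<l$. There is $\delta$ such that
\[N=\{l:\vf_w(z_l)<f_\delta(l)\}\]
is infinite. Choose $\xi\in\Xi\sm\sigma$ such that $y=x|\xi$ satisfies $(\sigma_{\iota(y)},\delta_{\iota(y)})=(\sigma,\delta)$.

If $l\in N$ and $z_l\in V_\zeta$, then $e_\sigma(\zeta)\ge l$. Hence $\vf_w(z_l)<f_\delta(e_\sigma(\zeta))$, which means that $z_l\in b^y_\zeta$. On the other hand, \eqref{og} and induction on $\tau$ give
\[g(y,\tau)\sm[y]\ \sub\ \bigcup_{\zeta\in P}(V_\zeta\sm b^y_\zeta)\qquad\text{for all }\tau\ge\xi.\]
Therefore no $z_l$ with $l\in N$ belongs to any $g(y,\tau)$. But by Step 2 one of these clopen sets contains $x$, a contradiction.
\end{proof}

Claims \ref{ex:2}--\ref{ex:4} complete the proof of Theorem \ref{main}.

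\section{Nontrivial convergent sequences}\label{ncs}

We now work in ZFC and show that every counterexample to Haydon's question has uncountable independence rank. Say that $W\sub C(K)$ \emph{$(p,q)$-shatters} $D\sub K$ if for all disjoint finite $E,E'\sub D$ some $f\in W$ satisfies $f<p$ on $E$ and $f>q$ on $E'$. The next lemma adapts the argument of \cite[Lemma 9.3]{AMP}.

\begin{LEMM}\label{ncs:1}
Let $K$ be a compact space without nontrivial convergent sequences, and suppose that $\bigcup_nW_n\sub C(K)$ separates points. Then every infinite subset of $K$ contains a countably infinite set that is $(p,q)$-shattered by $W_n$, for some $n$ and some rationals $p<q$.
\end{LEMM}

\begin{proof}
Take distinct points $x_k$ in the given set. Apply Lemma \ref{pr:2} to the pairs
\[\big(\{f\in W_n:f(x_k)<p\},\ \{f\in W_n:f(x_k)>q\}\big),\]
successively for all triples $(n,p,q)$, passing to a subsequence each time. If alternative (ii) ever occurs, we are done. Otherwise every $f\in\bigcup_nW_n$ converges along a diagonal subsequence. That subsequence then has only one cluster point, so it converges, which is impossible.
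\end{proof}

\begin{THEO}\label{ncs:2}
Let $K$ be an infinite compact space and suppose that $\bigcup_nW_n\sub C(K)$ separates points. If $o(W_n,p,q)<\w_1$ for all $n$ and all rationals $p<q$, then $K$ contains a nontrivial convergent sequence.
\end{THEO}

\begin{proof}
Suppose it does not. Then every infinite subset of $K$ has infinitely many accumulation points. Indeed, otherwise a closed neighbourhood containing just one of them would cut out a convergent sequence.

We define decreasing infinite closed sets $F_\alpha$, $\alpha<\w_1$, starting with $F_0=K$. Given $F_\alpha$, use Lemma \ref{ncs:1} to choose an infinite $D_\alpha\sub F_\alpha$ that is $(p_\alpha,q_\alpha)$-shattered by $W_{n_\alpha}$. Let $F_{\alpha+1}$ be the set of accumulation points of $D_\alpha$. At a limit $\lambda$ put $F_\lambda=\bigcap_{\alpha<\lambda}F_\alpha$. This set is infinite, since it contains all accumulation points of any sequence of distinct points $y_k\in F_{\alpha_k}$ with $\alpha_k\nearrow\lambda$.

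There is an increasing sequence $(\gamma_\xi)_{\xi<\w_1}$ on which $(n_\alpha,p_\alpha,q_\alpha)$ has a constant value $(n,p,q)$. We show by induction on $\xi$ that if all cells of a finite sequence $s$ in $W_n$ meet $F_{\gamma_\xi}$, then $\rk(s)\ge\xi$.

Let $\eta<\xi$. Each cell of $s$ is open and contains an accumulation point of $D_{\gamma_\eta}$, so we may pick two points of $D_{\gamma_\eta}$ in it. Some $f\in W_n$ is below $p$ at the first point of every pair and above $q$ at the second. All cells of $s^\frown f$ then meet $F_{\gamma_\eta}$, so $\rk(s^\frown f)\ge\eta$. This proves that $\rk(s)\ge\xi$.

Taking $s=\emptyset$ gives $o(W_n,p,q)\ge\w_1$, a contradiction.
\end{proof}

By \eqref{l1}, the theorem applies to real Banach spaces with countable $\ell_1$-index in the sense of Bourgain \cite{Bo}.

\begin{CORO}\label{ncs:3}
Suppose that for every $\delta>0$ the tree of finite sequences $(x_i)$ in the unit ball of $X$ satisfying $\|\sum a_ix_i\|\ge\delta\sum|a_i|$ for all scalars $a_i$ has countable rank. Then every infinite weak$^*$ compact subset of $X^*$ contains a nontrivial convergent sequence.
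\end{CORO}

To see that Theorem \ref{ncs:2} is optimal, we apply Theorem \ref{ta:2} to a standard construction under CH (cf.\ \cite{DP,DS}), which we include for completeness.

\begin{PROP}\label{ncs:4}
Under CH there is an infinite algebra $\la\cG\ra$ such that $o(\cG)=\w_1$ and $\ult(\la\cG\ra)$ contains no nontrivial convergent sequence.
\end{PROP}

\begin{proof}
Let $T$ consist of all $0$--$1$ sequences of countable successor length. List the countable subsets of $\w_1$ as $(Z_\alpha)_{\alpha<\w_1}$, each $\w_1$ times. Write $[u]$ for the set of extensions of $u$ in $2^{\w_1}$. We define sets $a_t\sub2^{\w_1}$ with $[t]\sub a_t$.

Given $u\in2^\alpha$, disjointify the sets $a_s^c$, for $s\in T$ with $s\sub u$, to obtain a partition $(c_n)_n$ of $2^{\w_1}\sm[u]$. Let $N_u$ be the set of those $n$ for which $c_n$ contains a point whose first disagreement with $u$ lies in $Z_\alpha$. Choose $S\sub\w$ that divides $N_u$ into two infinite parts, if $N_u$ is infinite, and put
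\[a_{u^\frown1}=[u^\frown1]\cup\bigcup_{n\in S}c_n,\qquad a_{u^\frown0}=a_{u^\frown1}^c .\]
Then $\cG=\{a_t:t\in T\}$ satisfies \eqref{T}.

Suppose that ultrafilters $p_k\ne p$ converge to $p$. Let $b\in2^{\w_1}$ be the branch with $a_{b|(\alpha+1)}\in p$ for all $\alpha$. By Lemma \ref{ta:1}, $p$ is the only ultrafilter with this property. So there is a least $\alpha_k$ with $a_{b|(\alpha_k+1)}\notin p_k$. Choose $\alpha$ above all $\alpha_k$ with $Z_\alpha=\{\alpha_k:k\in\w\}$, and let $u=b|\alpha$.

By Lemma \ref{ta:1}, $p_k$ contains the same set $c_n$ as every point that first disagrees with $u$ at $\alpha_k$. Hence $N_u=\{n:c_n\in p_k\text{ for some }k\}$. This set is infinite, because no $c_n$ is in $p$. So each of $a_{u^\frown0}$ and $a_{u^\frown1}$ belongs to infinitely many $p_k$, a contradiction.

Finally, $o(\cG)=\w_1$ by Theorems \ref{ta:2} and \ref{ncs:2}.
\end{proof}

\begin{PROB}
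Is there, in ZFC, an infinite WRN compactum without nontrivial convergent sequences? Is there one if $\bb=\w_1$ and $\spl=\cc=\w_2$?
\end{PROB}

\section{Measures on WRN compacta}\label{me}

A Radon probability measure $\mu$ on $K$ is \emph{countably determined} if there is a countable family $\cF$ of closed sets such that
\begin{equation}\label{cd}
\mu(U)=\sup\{\mu(F):F\in\cF,\ F\sub U\}
\end{equation}
for every open $U\sub K$; see \cite{MP}. Such a measure has separable support: choose a point of the support in each $F\in\cF$ of positive measure.

Given $p<q$, say that $f$ \emph{crosses} a Borel set $B$ if both $B\cap\{f<p\}$ and $B\cap\{f>q\}$ have positive measure. For a finite Borel partition $\pi$ of $K$, let $\partial(f,\pi)$ be the union of the members of $\pi$ crossed by $f$. The idea of the following lemma comes from the work of Adams and Nobel \cite{AN} and van Handel \cite{vH} on uniform approximation of classes of sets. It is also close to Talagrand's theory of stable sets \cite{Ta}.

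\begin{LEMM}\label{me:1}
Suppose that $W\sub C(K)$ contains no infinite $(p,q)$-independent sequence. For every $\eps>0$ there is a finite Borel partition $\pi$ such that $\mu(\partial(f,\pi))<\eps$ for all $f\in W$.
\end{LEMM}

\begin{proof}
Otherwise choose, for each $\pi$, a function $f_\pi\in W$ with $\mu(\partial(f_\pi,\pi))\ge\eps$. Take an ultrafilter on the set of partitions that contains the set of refinements of each partition. Along this ultrafilter put
\[\nu(B)=\lim_\pi\mu\big(B\cap\partial(f_\pi,\pi)\big).\]
Then $\nu$ is additive, $\nu\le\mu$ and $\nu(K)\ge\eps$. So $\nu$ has a density with respect to $\mu$. Let $D$ be the set where it is positive; then $\mu(D)>0$.

Let $B_1,\dots,B_k\sub D$ be Borel sets of positive measure. Since $\nu(B_i)>0$, there is $\pi$ such that each $B_i$ is a union of members of $\pi$ and meets $\partial(f_\pi,\pi)$. Then $f_\pi$ crosses every $B_i$. Using this repeatedly, we find $f_1,f_2,\ldots\in W$ such that every cell of $(f_1,\dots,f_k)$ meets $D$ in a set of positive measure. This sequence is $(p,q)$-independent, a contradiction.
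\end{proof}

\begin{THEO}\label{me:2}
Every Radon probability measure on a WRN compact space is countably determined. In particular, its support is separable.
\end{THEO}

\begin{proof}
Take $W\sub C(K)$ that separates points and contains no infinite $(p,q)$-independent sequence for any $p<q$. For rationals $p<q$ and $\eps>0$, fix a partition $\pi(p,q,\eps)$ as in Lemma \ref{me:1}. For every member $B$ of these partitions and every $l\ge1$,, choose a compact $F\sub B$ such that $\mu(B\sm F)<1/l$ and $F$ is the support of $\mu|F$. Let $\cF$ be the countable lattice generated by these sets, together with $\emptyset$ and $K$.

The family of open sets satisfying \eqref{cd} is closed under finite intersections and finite unions. As $\mu$ is Radon, it is closed under arbitrary unions. The sets $\{f>r\}$ and $\{f<r\}$, $f\in W$, form a subbase of $K$. By symmetry it is enough to consider $U=\{f>r\}$.

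Fix a rational $\eps>0$ and choose rationals $p,q$ with $r<p<q$ and $\mu(\{f>q\})>\mu(U)-\eps$. Consider those $B\in\pi(p,q,\eps)$ that meet $\{f>q\}$ in positive measure and are not crossed by $f$. Their total measure exceeds $\mu(U)-2\eps$. On each such $B$ we have $f\ge p$ almost everywhere. By continuity, $f\ge p$ everywhere on the sets $F$ chosen inside $B$. A suitable finite union of these sets lies in $U$ and has measure greater than $\mu(U)-3\eps$.
\end{proof}

A measure on an algebra $\fA$ is \emph{strongly countably determined} if it is inner regular with respect to a countable subalgebra. Problem 8.3 of \cite{AMP} asks whether this holds for every nonatomic measure when $\fA$ is generated by a family with no $n+1$ independent elements. It does for $n=1$ \cite[Proposition 8.2]{AMP}. The next example shows that it fails for $n=2$, and hence that Theorem \ref{me:2} cannot be strengthened in this way. Let $A=\w_1\cup\{\infty\}$ be the one-point compactification of the discrete set $\w_1$.

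\begin{EXAM}\label{me:3}
The algebra $\Clop(2^\w\times A)$ is generated by the disjoint sets $2^\w\times\{\alpha\}$, together with the chain of sets $I\times A$, where $I$ is a clopen lexicographic initial segment. No three of these are independent. Let $\mu$ be the usual measure on $2^\w\times\{\infty\}$, which is nonatomic.

Given a countable subalgebra, there is $\alpha$ such that each of its elements has the same section at $\alpha$ as at $\infty$. The complement of $2^\w\times\{\alpha\}$ has measure $1$, yet it contains no element of the subalgebra of positive measure.
\end{EXAM}

\section{Subalgebras of SWRN algebras}\label{sub}

The algebra $\Clop(A^\w)$ is not SWRN by \cite[Proposition 6.6]{AMP} and its proof. The following result therefore answers \cite[Problem 7.4]{AMP}.

\begin{THEO}\label{her}
The space $A^\w$ is a continuous image of the Stone space of an SWRN algebra. Consequently, the class SWRN is not hereditary.
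\end{THEO}

\begin{proof}
For $\alpha<\w_1$ let $\psi_\alpha:A\to\w+1$ map $[0,\alpha]$ injectively into $\w$ and send all other points to $\w$. This function is continuous. Put $M=(\w+1)^{\w\times\w}$ and
\[L=\big\{(x,z)\in A^\w\times M:\ z(n,m)=\psi_{x_n}(x_m)\text{ whenever }x_n\ne\infty\big\}.\]
Then $L$ is closed and projects onto $A^\w$.

Write $e^n_\alpha=\{(x,z)\in L:x_n=\alpha\}$. If $\beta\le\alpha$ and $(x,z)\in e^n_\alpha$, then $x_m=\beta$ if and only if $z(n,m)=\psi_\alpha(\beta)$. Hence no two of the sets $e^n_\alpha$ are independent on a fibre of the projection $L\to M$.

Let $\cP_n$ be finite clopen partitions of the compact metrizable space $M$ whose meshes tend to $0$, and regard their members as subsets of $L$. The algebra $\Clop(L)$ is generated by the sets $C$ and $C\cap e^n_\alpha$, where $n\in\w$, $C\in\cP_n$ and $\alpha<\w_1$.

Suppose that $(g_k)_k$ is an independent sequence of such generators. For fixed $n$, distinct sets $C\cap e^n_\alpha$ are disjoint, so each $n$ occurs only finitely often. Thus $\bigcap_{k\ge2}g_k$ lies in a single fibre. By compactness $g_0$ and $g_1$ are independent on that fibre. Since no $C$ splits a fibre, two of the sets $e^n_\alpha$ are independent on it, a contradiction.
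\end{proof}

\end{document}
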